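# A time-optimal learning based control of chaotic systems

Claude

*Autonomous unpublished manuscript*

## Abstract

García proposed to control a chaotic system from data, by pushing its state onto recorded orbits that lead to the target, and supported the proposal with simulations. In this work we determine how fast any data-driven method can do this job. The system is an unknown expanding or mixing Anosov map of the $d$-dimensional torus, of smoothness $s>1$. It is observed along one trajectory and perturbed by at most $\varepsilon$ per step. We prove that the optimal worst-case time to reach and hold a given unstable fixed point, learning included, is
$$\varepsilon^{-d/\max(s,2)+o(1)}.$$
For $s<2$ our controller finishes before any method could have identified the map to accuracy $\varepsilon$. The lower bound applies to all adaptive randomized controllers. For networks of expanding maps with a known graph of bounded degree, we obtain a time linear in the number of nodes.

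## 1 Introduction

Chaotic motion appears in models of populations, lasers, chemical reactions and the heart, and one often wants to replace it by a steady state. Sensitivity to initial conditions makes this possible with small perturbations. It also amplifies every error in our knowledge of the system.

The method of Ott, Grebogi and Yorke [1] waits until the orbit passes near the target and then applies a linear feedback. With perturbations of size $\varepsilon$ and an invariant density in dimension $d$, the wait is of order $\varepsilon^{-d}$. Targeting [2, 3] reduces it to order $\log(1/\varepsilon)$, but needs an accurate model. Bollt and Meiss [4] build a short route by cutting the recurrent loops out of a recorded orbit, which must already have visited the target.

García [5] collects a set $S_0$ of predecessors of observed states near the target, and learns by regression the displacement from the current state to the nearest point of $S_0$. No guarantee is given. That displacement is at most $\varepsilon$ only on a set of volume at most $|S_0|(2\varepsilon)^d$, so keeping it small on most of the state space again takes order $\varepsilon^{-d}$ data. Later controllers based on deep Q-learning [6] and reservoir computing [7] are also assessed numerically.

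Guarantees are known in neighbouring problems. Chain policies reach a target by combining recurrence with stored expert demonstrations [8]. Optimistic exploration has bounds in terms of covering numbers [9] or the eluder dimension [10, 11], which has been estimated for smooth functions in [12]. Adapted to our problem, that technique gives time about $\varepsilon^{-d/s}$ for a $C^s$ map. This is the best rate that we can derive from earlier work, and we know of no earlier lower bound for arbitrary controllers.

In this work we show that a record can be used even if it never comes within $\varepsilon$ of the target. This gives time about $\varepsilon^{-d/2}$ for every $s>1$. We then prove that no method improves on the smaller of the exponents $d/2$ and $d/s$.

Section 2 states the problem and the theorem. Section 3 gives two versions of the method. Section 4 proves their optimality and treats two examples, and Section 5 contains final remarks.

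## 2 A learning approach to control with small perturbations

### 2.1 Control object and target

The controlled system is
$$x_{t+1}=f(x_t)+u_t,\qquad x_t\in\mathbb T^d=\mathbb R^d/\mathbb Z^d,\qquad |u_t|\le\varepsilon. \tag{1}$$
We use the maximum norm and identify small differences of points with vectors. The target is a given point $x^*$.

Fix $s>1$ and $K\ge d$. The unknown map belongs to the class $\mathcal F$ of maps that fix $x^*$ and satisfy three conditions.

**(A1) Smoothness.** The derivatives of orders $1,\dots,\lceil s\rceil-1$ are bounded by $K$. Those of the highest order are Hölder, with exponent $s-\lceil s\rceil+1$ and constant $K$.

**(A2) Hyperbolicity.** There is a $Df$-invariant splitting $\mathbb R^d=E_x^+\oplus E_x^-$ with constant dimensions, where $E^-_x=0$ is allowed. There are seminorms $N_x^\pm$, vanishing on $E_x^\mp$, such that
$$K^{-1}|v|\le N_x^+(v)+N_x^-(v)\le K|v|,\qquad |N_x^\pm(v)-N_y^\pm(v)|\le K|x-y|^{1/K}|v|,$$
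$$N^+_{f(x)}(Df(x)v)\ge e^{1/K}N_x^+(v),\qquad N^-_{f(x)}(Df(x)v)\le e^{-1/K}N_x^-(v).$$

**(A3) Mixing.** There is a probability measure $\mu$ that gives mass at least $r^K$ to every ball of radius $r\le1/K$, and
$$\Big|\int\varphi\,(\psi\circ f^n)\,dx-\int\varphi\,dx\int\psi\,d\mu\Big|\le Ke^{-n/K}\|\varphi\|_{\rm Lip}\|\psi\|_{\rm Lip}.$$

Every $C^s$ expanding map or mixing Anosov diffeomorphism that fixes $x^*$ belongs to $\mathcal F$ for large $K$. Here (A2) expresses Hölder continuity of the splitting in an adapted metric [13]. In (A3), $\mu$ is the SRB measure. The bound on balls follows from its Gibbs property [14], and the inequality is the exponential convergence of smooth densities to $\mu$ [15, 16].

### 2.2 Control strategy

A *controller* knows $d,s,K,x^*,\varepsilon$, and chooses $u_t$ from $x_0,\dots,x_t$ and its own random numbers. It has no other data and cannot reset the state. It *captures the target by time $T$* if $|x_t-x^*|\le2^{-(t-T)}\varepsilon$ for all $t\ge T$.

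Throughout, $\varepsilon$ is sufficiently small and $L=\log(1/\varepsilon)$. Positive constants $c,C$ do not depend on $\varepsilon$, $f$ or the controller.

**Theorem.** *Let $\beta=d/\max(s,2)$.*

*(a) There is a controller that, for every $f\in\mathcal F$ and every $x_0$, captures the target by time $\varepsilon^{-\beta}L^C$ with probability at least $1-\varepsilon$.*

*(b) Let $K$ be large enough in terms of $d$ and $s$, and let $\beta'<\beta$. For every controller there is $f\in\mathcal F$ such that, with $x_0$ uniformly distributed,*
$$\Pr\big(|x_t-x^*|\le\varepsilon\text{ for some }t\le\varepsilon^{-\beta'}\big)\le\varepsilon^c.$$

Part (a) follows from Propositions 1 and 2 below. Part (b) is proved in Section 4.1.

Put $\delta=\varepsilon/(K+2d)$. A *$\delta$-chain* of a map $g$ is a sequence with $|z_{i+1}-g(z_i)|\le\delta$. A *draw* is one random kick followed by $n_0$ uncontrolled steps. The kick has a fixed density, supported in $|u|\le\delta$, of Lipschitz norm at most $C\delta^{-d-1}$.

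**Lemma 1.** *For a suitable $n_0=O(L)$ the following hold.*

*(i) For every Borel set $E$ and every starting state, a draw ends within $\delta/4$ of $E$ with probability at least $\mu(E)-\delta^{2K}$.*

*(ii) Every $g\in\mathcal F$ has a $\delta$-chain of $n_0+1$ steps from any state to $x^*$.*

*Proof.* For (i), apply (A3) with $\varphi$ the density after the kick and $\psi=\max(0,1-4\operatorname{dist}(\cdot,E)/\delta)$. For (ii), apply (i) to $g$ and the ball of radius $\delta/2$ about $x^*$. Some draw ends within $\delta$ of $x^*$, and we replace its last point by $x^*$. ∎

Each step reveals $f(x_t)=x_{t+1}-u_t$. A map *fits the data* if it reproduces all revealed values within $\varepsilon^2$. When we choose such a map from a class, we take the first that fits in a fixed sequence dense in the class for the uniform distance.

## 3 Model-based and replay-based versions of the method

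### 3.1 Model-based control

The first version plans with any model that fits the data, and replans when a prediction fails. Its analysis adapts the optimism and determinant arguments of [10–12]. It does not need hyperbolicity, and we state it so that it also covers networks.

**Proposition 1.** *Let $\mathcal G$ be a known family of maps that fix $x^*$ and satisfy (A1). Suppose that the $i$-th component of each map depends only on a known set $I_i$ of at most $\Delta$ coordinates. With $\delta=\varepsilon/(K+2\Delta)$, suppose that each map has a $\delta$-chain of at most $n$ steps from any state to $x^*$. Then a deterministic controller captures the target, for all $f\in\mathcal G$ and $x_0$, by time*
$$C\,d\,n\,\varepsilon^{-\Delta/s}L^{1+\Delta/s}.$$
*The constant $C$ and the required smallness of $\varepsilon$ depend only on $s,K,\Delta$.*

*Proof.* There are $d+1$ tasks. For $j\le d$, task $j$ is to go to $x^*$, step to $x^*+2\Delta\delta\mathbf e_j$, and observe $f$ at the state reached. Here $\mathbf e_j$ is the $j$-th coordinate vector. The last task is to go to $x^*$.

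To attempt a task, choose $g\in\mathcal G$ that fits the data. Take a $\delta$-chain $(z_k)$ of $g$ from the current state to $x^*$, and append the extra point if there is one. At a state $x$ with $|x-z_k|\le\delta$, apply $u=z_{k+1}-g(x)$. Then $|u|\le(2\Delta+K)\delta=\varepsilon$, and the next state differs from $z_{k+1}$ by $f(x)-g(x)$. If some component of this error exceeds $\delta$, we call $x$ a *failure* for that component and start a new attempt.

We count the failures for component $i$. Divide the torus of the coordinates $I_i$ into at most $Ch^{-\Delta}$ cubes of side at most $h=(\delta/L)^{1/s}$. Let $y_1,\dots,y_m$ be the successive failures in one cube. Let $v_j$ be the vector of monomials of degree less than $s$ in $y_j-y_1$.

For $j\ge2$, the model that fails at $y_j$ fits the data at $y_1,\dots,y_{j-1}$. Its error on the cube is therefore $O(h)$, and lifts to a real function of bounded $C^s$ norm. The vector $a_j$ of its Taylor coefficients at $y_1$ satisfies
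$$|a_j|\le C,\qquad |a_j\cdot v_l|\le C\delta/L\quad(l<j),\qquad |a_j\cdot v_j|\ge\delta/2.$$
Set $V_j=\varepsilon^4I+\sum_{l<j}v_lv_l^{\mathsf T}$. Then $a_j^{\mathsf T}V_ja_j\le Cj\delta^2/L^2$. By Cauchy–Schwarz, $v_j^{\mathsf T}V_j^{-1}v_j\ge1$ for $2\le j\le\min(m,cL^2)$. Hence $\det V_{j+1}\ge2\det V_j$ in that range. These determinants lie between $\varepsilon^C$ and $L^C$, which forces $m\le CL$. So there are at most $Cdh^{-\Delta}L$ attempts in all, each of at most $n+2$ steps.

It remains to hold the state. Let $x^{(j)}$ be the point reached in task $j$. For $j\in I_i$,
$$f_i(x^{(j)})-x_i^*=\nabla f_i(x^*)\cdot(x^{(j)}-x^*)+O(\delta^{\min(s,2)}).$$
The matrix of this linear system for $\nabla f_i(x^*)$ is $2\Delta\delta(I+E)$ with $\|E\|\le1/2$. Solving it for every $i$ gives a matrix $A$ with $\|A-Df(x)\|\le1/2$ whenever $|x-x^*|\le\delta$. After the last task, the feedback $u=-A(x-x^*)$ is admissible and at least halves the distance to $x^*$ at every step. ∎

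Taking $\mathcal G=\mathcal F$, $\Delta=d$ and $n=n_0+1$ proves part (a) for $s\ge2$.

### 3.2 Replay-based control

A model accurate to $\varepsilon$ everywhere needs order $\varepsilon^{-d/s}$ observations. Indeed, fewer observations miss most cubes of side $C\varepsilon^{1/s}$, and each missed cube can hide a bump of height $3\varepsilon$ and small $C^s$ norm. The second version avoids building such a model.

**Proposition 2.** *For every $s>1$ there is a controller that, for all $f\in\mathcal F$ and $x_0$, captures the target by time $\varepsilon^{-d/2}L^C$ with probability at least $1-\varepsilon$.*

As in [4, 5], we enlarge a target by its recorded predecessors. We apply this idea to the last point of an arbitrary record, which we call the *anchor*. By the birthday effect, used in a similar way by Pollard [17], we can return to the anchor in about $\varepsilon^{-d/2}$ steps. Experiments can then be repeated, as in iterative learning control [18].

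We use these experiments to repair a rough route to $x^*$, sending unstable errors backward and stable errors forward as in the refinement of noisy orbits [19]. The main point is that $L^C$ experiments suffice, although $f$ can be measured only at points that the route already reaches.

*Proof.* If a prescribed control ever exceeds $\varepsilon$, we apply zero instead. This can occur only on the exceptional event of Step 1.

**Step 1: a rough model.** Let $h=\varepsilon^{d/(4K)}$ and make $\lceil L^2h^{-K}\rceil$ draws. By Lemma 1, each ends within $h/2$ of any given point with conditional probability at least $ch^K$. A union bound over a grid shows that the data are $h$-dense, except with probability $\varepsilon^2$.

Choose $g\in\mathcal F$ that fits the data. Then $\|f-g\|_\infty\le Ch$. With $\alpha=\min(s-1,1)$, a difference quotient of step $h^{1/(1+\alpha)}$ gives $\|Df-Dg\|_\infty\le Ch^{\alpha/(1+\alpha)}$. Thus both errors are at most $\eta=\varepsilon^c$, and we may assume $\eta\ge\delta$.

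From now on $E^\pm$ and $N^\pm$ are those of the known map $g$. For some constant $\gamma>0$ and $\theta=\varepsilon^\gamma$,
$$\|Df(x)-Dg(w)\|\le\theta,\qquad |N_x^\pm(v)-N_w^\pm(v)|\le\theta|v|\qquad\text{if }|x-w|\le\sqrt\eta. \tag{2}$$

Call a point $z$ *calibrated* if we have stored a value $F(z)$ with $|F(z)-f(z)|\le\theta\delta$. One observation at a state $x$ with $|x-z|\le\delta$ calibrates $z$, through $F(z)=f(x)+Dg(z)(z-x)$.

Call a link $z\to z'$ *usable* if $z$ is calibrated and $|z'-F(z)|\le\delta$. For such a link and $|x-z|\le\delta$, the control
$$u=z'-F(z)-Dg(z)(x-z) \tag{3}$$
has size at most $(1+K)\delta\le\varepsilon$. It puts the next state within $2\theta\delta\le\delta$ of $z'$. We can therefore follow any sequence of usable links. For the link $x^*\to x^*$ we store the exact value $F(x^*)=x^*$, and then (3) multiplies the distance to $x^*$ by at most $\theta$.

**Step 2: returning to the anchor.** Record $m=\lceil C\delta^{-d/2}\rceil$ further draws, and let the anchor $w_0$ be the last state. All links of this record are usable.

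Divide the torus into $Q\le C\delta^{-d}$ cubes of side at most $\delta/2$. A cube is *heavy* if its $\mu$-mass is at least $1/(2Q)$, and *covered* if it is within $\delta/4$ of a recorded point. The heavy cubes have total mass at least $1/2$.

While the covered mass is below $\delta^{d/2}$, Lemma 1 shows that each draw covers a new heavy cube with conditional probability at least $1/4$. At most $2Q\delta^{d/2}+1$ such successes are needed to reach that mass. By a binomial tail bound, the final covered mass is at least $\delta^{d/2}$, except with probability $\varepsilon^2$.

Any later draw then ends within $\delta$ of a recorded point with probability at least $\delta^{d/2}/2$. We draw until this happens, and then follow the record to its end. From any state, this brings us within $\delta$ of $w_0$ in at most $C\delta^{-d/2}L^3$ steps, except with probability $e^{-L^2/2}$.

**Step 3: repairing a route.** Let $J=\lceil L^{3+2/\gamma}\rceil$. Directly after the record, observe $J$ uncontrolled steps $w_1,\dots,w_J$. Extend this list by a $\delta$-chain of $g$ from $w_J$ to $x^*$, and then by $J$ more copies of $x^*$. We obtain $w_0,\dots,w_n$, with $n=2J+n_0+1$ and $|w_{k+1}-g(w_k)|\le\eta$.

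Start with $z_k=w_k$, and write $r_k=z_{k+1}-f(z_k)$ for the gaps. Initially the first $J$ and last $J$ gaps vanish, and the other $O(L)$ gaps have size at most $2\eta$. As long as some link is unusable, take the first one, $z_k\to z_{k+1}$, and do one of the following.

* *Trial.* If $z_k$ is not calibrated, return to the anchor, follow the route to $z_k$ and calibrate it.
* *Correction.* Otherwise $r=z_{k+1}-F(z_k)$ satisfies $|r|>\delta$. Split $r=r^++r^-$ with $r^\pm\in E^\pm_{g(w_k)}$, and let $a\in E^+_{w_k}$ solve $Dg(w_k)a=r^+$. Replace $z_k$ by $z_k+a$, and $z_{k+1}$ by $z_{k+1}-r^-$.

We claim that there are fewer than $J$ corrections and that $z_0,z_n$ never move.

At a correction $|r-r_k|\le\theta|r|$, so $r_k\ne0$. Only the gaps $r_{k-1},r_k,r_{k+1}$ change. Hence the first $J$ corrections have $1\le k\le n-2$ and leave the endpoints fixed.

Consider one of these corrections. Suppose for now that every $z_j$ is within $\sqrt\eta$ of $w_j$, both before and after it. By (2), the three new gaps are
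$$r_{k-1}+a,\qquad O(\theta|r|),\qquad r_{k+1}+Dg(w_{k+1})r^-+O(\theta|r|).$$
Write $N_j^\pm=N^\pm_{g(w_j)}$. By (A2) and (2), the following hold up to errors $C\theta|r|$:

* the increment of $r_{k-1}$ has $N_{k-1}^+\le e^{-1/K}N_k^+(r)$ and $N_{k-1}^-=0$;
* the increment of $r_{k+1}$ has $N_{k+1}^-\le e^{-1/K}N_k^-(r)$ and $N_{k+1}^+=0$.

For $0<p\le1$ define
$$\Phi_p=\sum_j\big(N_j^+(r_j)^p+N_j^-(r_j)^p\big).$$
Since $t\mapsto t^p$ is subadditive, the correction decreases $\Phi_p$ by at least
$$(1-e^{-p/K})\big(N_k^+(r)^p+N_k^-(r)^p\big)-C\theta^p|r|^p\ \ge\ (cp-C\theta^p)|r|^p, \tag{4}$$
with constants independent of $p$.

First take $p=1$. Initially $\Phi_1\le CL\eta$, so by (4) the sizes $|r|$ of the corrections made so far sum to at most $CL\eta$. The next one has $|r|\le C\Phi_1\le CL\eta$, and each moves points by at most $C|r|$. By induction, every $z_j$ stays within $CL\eta<\sqrt\eta$ of $w_j$. This justifies our supposition.

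Now take $p=2\log L/(\gamma L)$. Then $\theta^p=L^{-2}=o(p)$ and $\delta^p\ge cL^{-2/\gamma}$. By (4), each correction decreases $\Phi_p$ by at least $cL^{-1-2/\gamma}$. Initially $\Phi_p\le CL$, so there are at most $CL^{2+2/\gamma}<J$ corrections. This proves the claim.

A correction creates at most two uncalibrated points, so there are at most $n+2J\le L^C$ trials. When the loop ends, all links are usable. We return to the anchor once more, follow the route, and hold the state at $x^*$ with (3). The total time is at most $\varepsilon^{-d/2}L^C$, except with probability $2\varepsilon^2+L^Ce^{-L^2/2}\le\varepsilon$. ∎

In summary, the controller performs these tasks:

1. Fit a rough model to a short time series.
2. Record about $\varepsilon^{-d/2}$ draws and take the last state as the anchor.
3. Plan a route from the anchor to the target with the rough model.
4. Repair its first unusable link, using the record to return for each measurement, until none remains.
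5. Follow the route and hold the state at the target.

## 4 Optimality and examples

### 4.1 Perturbed doubling maps

We prove part (b) with a random smooth perturbation of $x\mapsto2x$. At a place not visited before, the perturbation acts as noise that drowns the control. Near an earlier state, the controller can steer, and it might use one close return to produce more. We show that each return costs more probability than steering can recover. The union bound is in the style of the witness arguments used in load balancing [20].

By translation, assume $x^*=0$. Intervals of times are sets of integers.

**Step 1: the maps.** For large $K$, the class $\mathcal F$ contains all maps fixing $0$ in some $C^s$ neighbourhood of $x\mapsto2x$. Only the uniformity of (A3) needs comment, and we recall the standard argument [16].

Let $\mathcal C_A$ be the set of probability densities whose logarithm has $\alpha$-Hölder constant at most $A$, where $\alpha=\min(s-1,1)$. In a small neighbourhood, the transfer operator $\mathcal L$ maps $\mathcal C_A$ into $\mathcal C_{A'}$, with $A'=(2/3)^\alpha(A+1)<A$ for a fixed large $A$. Hence $\mathcal L\varphi=c+(1-c)\varphi'$ with $\varphi'\in\mathcal C_A$ and a fixed $c>0$. Iteration gives $\|\mathcal L^n\varphi-\mathcal L^n\psi\|_\infty\le e^A(1-c)^n$ on $\mathcal C_A$, and a limit density at least $e^{-A}$. Every Lipschitz function is a combination of two elements of $\mathcal C_A$, with coefficients bounded by a constant times its norm. This gives (A3).

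Fix an integer $q\ge5$ with $\beta(1-4/q)>\beta'$. Constants may now depend on $q$. For an integer $b$, put
$$\ell=qb,\qquad h=2^{-\ell},\qquad \rho=h^{\max(s,2)}\ell^{-s-1},\qquad B=2^{db},\qquad T=B^{q-4}.$$
Take the largest $b$ for which $\varepsilon\le\rho/\ell$. Then $h=\varepsilon^{1/\max(s,2)+o(1)}$ and $T\ge\varepsilon^{-\beta'}$.

Choose a smooth $\phi$ supported in $(-1,1)^d$ with $\sum_{j\in\mathbb Z^d}\phi(y-j)^2=1$. Let $\zeta_j$ be independent standard Gaussian vectors in $\mathbb R^d$, indexed modulo $2/h$. Set
$$\xi(x)=\rho\,\Psi\Big(\sum_j\phi(2x/h-j)\,\zeta_j\Big),$$
where $\Psi(y)=\operatorname{erf}(y/\sqrt2)$ acts on each coordinate. Each $\xi(x)$ is uniform on $[-\rho,\rho]^d$. Points more than $h$ apart involve disjoint sets of the $\zeta_j$.

Let $f(x)=2x+\chi(x)\xi(x)$, where $\chi$ is a smooth cutoff at scale $h$ with $\chi(0)=0$ and $\chi(x)=1$ for $|x|\ge h$. With probability tending to one, all $|\zeta_j|\le\ell$. In that case $\|\chi\xi\|_{C^s}\le C\rho(\ell/h)^s\le C/\ell$, so $f\in\mathcal F$.

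Until it first comes within $h$ of $0$, the controlled orbit agrees with the process
$$x_{t+1}=2x_t+e_t,\qquad e_t=\xi(x_t)+u_t,\qquad |e_t|\le2\rho.$$
By averaging over $f$, it suffices to prove for this process that
$$\Pr\big(|x_t|\le h\text{ for some }t\le T\big)\le\ell^C/B. \tag{5}$$

**Step 2: new times.** Call $t$ *new* if $|x_t-x_i|>h$ for all $i<t$. Let $\mathcal H_t$ be generated by $x_0$, the controller's random numbers, and the $\zeta_j$ involved in $\xi(x_0),\dots,\xi(x_{t-1})$. It determines $x_t$, $u_t$, and whether $t$ is new.

At a new time, $\xi(x_t)$ is uniform given $\mathcal H_t$. The conditional law of $e_t$ is then at most $(1+1/\ell)^d$ times the uniform law on $[-\rho-\varepsilon,\rho+\varepsilon]^d$. Over $O(\ell)$ steps these factors have a bounded product.

Let $1\le n=O(\ell)$, condition on $\mathcal H_t$, and restrict to the event that $t,\dots,t+n-1$ are new. The law of $\sum_{i<n}2^{n-1-i}e_{t+i}$ is then at most $C$ times the law of the same sum with independent uniform terms. The first of those terms is uniform on a cube of side at least $2^n\rho$. Put $\Lambda=\lceil\log_2(1/\rho)\rceil$, so that $2\ell\le\Lambda\le C\ell$. For these restricted, unnormalized laws we obtain:

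* **(N1)** The sum has density at most $C(2^n\rho)^{-d}$ on $\mathbb R^d$.
* **(N2)** If $n=\Lambda$, then $x_{t+n}$ has density at most $C$ on the torus. Since $x_0$ is uniform, this also holds without the conditioning when $t=0$ and $0\le n\le\Lambda$.

**Step 3: clusters of returns.** Scanning forward in time, call $t$ a *return* if it is not new and there is no return in $(t-b,t)$. Its *partner* $\pi(t)<t$ is the first time with $|x_t-x_{\pi(t)}|\le h$. The *blocks* $[t,t+b)$ of the returns are disjoint and contain all times that are not new.

Given a time $\tau$, form a graph whose vertices are $\tau$, the returns up to $\tau$, and their partners. Join each return to its partner. Also join any two vertices that differ by at most $G=\Lambda+b$. The *cluster* of $\tau$ is its connected component. Call $\tau$ *bad* if one of the following holds:

1. $|x_\tau|\le h$;
2. $[\tau-\ell,\tau]$ contains at least $q-3$ returns;
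3. the cluster of $\tau$ contains at least $q^3$ returns.

Let $\tau$ be the first bad time, and let its *type* be the first condition that holds. In the graph of the earlier returns and their partners, every component has fewer than $q^3$ returns, since otherwise its last return would have been bad. Adding $\tau$ and its possible partner joins at most three such components. So the cluster of $\tau$ has fewer than $3q^3$ returns.

Cut the cluster at all gaps longer than $G$. This gives $v=O(1)$ *strings*, spanning intervals $[t_j,t_j']$ of length $O(\ell)$. Number them in time order, so that $t_v'=\tau$.

The *pattern* consists of $\tau$, its type, and the returns of its cluster with their partners. There are at most $\ell^CT^v$ possible patterns with $v$ strings and $\tau\le T$. Fix one, and let $S$ be the union of its blocks.

When this pattern occurs, all nonnegative times in $[t_j-\Lambda,t_j']\setminus S$ are new. Indeed, a time in $[t_j-\Lambda,t'_j]$ that is not new lies in the block of a return within $G$ of the string, and that return belongs to the string. In particular, the times in $[t_j-\Lambda,t_j)$ are new.

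**Step 4: what steering can gain.** For $y=(y_1,\dots,y_v)\in(\mathbb T^d)^v$, put $Y_t=2^{t-t_j}y_j$ for $t$ in $W_j=[t_j,t_j'+b)$. Let $E$ be the set of $y$ such that $|Y_t-Y_{\pi(t)}|\le3h$ for every return $t$ of the pattern. For type 1, require also $|Y_\tau|\le2h$.

Set $\tau_j=t_j'$ for $j<v$, and $\tau_v=\max(t_v,\tau-\ell)$. Let $S'=S\cap\bigcup_j[t_j,\tau_j)$. We claim that
$$\Pr(\text{pattern})\le C\,2^{d|S'|}\operatorname{vol}(E). \tag{6}$$

Say that $y$ *shadows* if $|Y_t-x_t|\le3\rho$ on every $[t_j,\tau_j]$. The point with coordinates
$$y_j=x_{t_j}+\sum_{t_j\le t<\tau_j}2^{t_j-t-1}e_t$$
achieves this with $2\rho$ in place of $3\rho$. The shadowing points therefore have volume at least
$$V=\prod_j\rho^d\,2^{-d(\tau_j-t_j)}.$$
For a shadowing $y$, the error on $(\tau_v,\tau]$ is at most $5\rho2^\ell\le h$. Here we use $\rho\le h^2/\ell$, which is the reason for the exponent $\max(s,2)$. Thus, when the pattern occurs, all shadowing points lie in $E$.

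Now fix $y$, and bound in time order the probability that the pattern occurs and $y$ shadows. By (N2), the start of each string contributes a factor $C\rho^d$. The set $[t_j,\tau_j)\setminus S$ consists of $O(1)$ intervals of new times. On such an interval $[t,t+n)$, shadowing implies the identity
$$\sum_{i<n}2^{n-1-i}e_{t+i}=(x_{t+n}-Y_{t+n})-2^n(x_t-Y_t)\quad\text{in }\mathbb R^d.$$
It confines the sum to a cube of side $6\rho$ determined by $\mathcal H_t$. By (N1), the interval contributes a factor $C2^{-dn}$. The product of all factors is at most $CV2^{d|S'|}$. Integrating over $y\in E$ gives $V\Pr(\text{pattern})\le CV2^{d|S'|}\operatorname{vol}(E)$, which is (6).

**Step 5: what the returns cost.** Put $k=(q-2)b$. On $W=\bigcup_jW_j$, join $t+i$ to $\pi(t)+i$ for every return $t$ of the pattern and $0\le i<b$. Each element of $S$ has exactly one edge to an earlier time, and other elements have none. So this graph is a forest with $|S|$ edges. For $y\in E$ and any $t,t'$ in one tree,
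$$|Y_t-Y_{t'}|\le3|S|2^bh\le2^{-k}.$$

Choose any order of the strings, keeping the time order inside each $W_j$. Let $R$ be the set of vertices that are not first in their tree. Then $|R|=|S|$ for every order, and $R=S$ for the time order. For type 1, add $\tau$ to $R$. For each $t\in R$, the point $Y_t$ is now within $2^{-k}$ of $0$ or of a specified $Y_{t'}$ earlier in the order. We claim that
$$\operatorname{vol}(E)\le C\,2^{-d|R+[0,k)|}. \tag{7}$$

Keep a minimal family of windows $[t,t+k)$, $t\in R$, with union $R+[0,k)$. No time lies in more than two of them, so there are $O(1)$. Consider one string $j$, with the coordinates of the earlier strings fixed.

A retained window starting at $t_j+i$ imposes $|my_j-z|\le2^{-k}$. Here $z$ is fixed, and $m$ is $2^i$ or $2^i-2^{i'}$ with $i'<i$. Since $2^{i-1}\le m\le2^i$, the solutions are cubes of side at most $4\cdot2^{-i-k}$, centred on a lattice of spacing at least $2^{-i}$. A cube of side $4\cdot2^{-n}$ meets at most $C2^{d\max(i-n,0)}$ of them.

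Apply this to the windows from left to right, with $n=0$ at first and then with $n$ the end of the previous window, measured from $t_j$. The numbers $\max(i-n,0)$ add up to the number $U$ of uncovered times before the end $n'$ of the last window. The admissible $y_j$ are thus covered by $C2^{dU}$ cubes of side $4\cdot2^{-n'}$. Their volume is at most $C2^{-d(n'-U)}$, and $n'-U$ is the number of covered times. The sets $W_j+[0,k)$ are disjoint, so Fubini's theorem gives (7).

**Step 6: summation.** The cluster is connected. We can therefore order the strings so that the one containing $\tau$ comes first, and each other string has a return–partner edge to an earlier one. Then $R$ meets every $W_j$ except possibly the first, and for type 1 it meets all of them. Each $W_j$ that meets $R$ contributes at least $k-1$ elements to $(R+[0,k))\setminus R$. Note that $2^{dk}=B^{q-2}$.

*Type 1.* By (6) and (7),
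$$T^v\Pr(\text{pattern})\le CT^vB^{-(q-2)v}\le CB^{-2}.$$

*Type 2.* At least $q-3$ blocks start at or after $\tau_v$, so $|S'|\le|S|-(q-3)b$. Hence
$$T^v\Pr(\text{pattern})\le CT^vB^{-(q-3)-(q-2)(v-1)}\le CB^{-1}.$$

*Type 3 with $v\ge q$.* In the same way,
$$T^v\Pr(\text{pattern})\le CT^vB^{-(q-2)(v-1)}=CB^{q-2-2v}\le CB^{-1}.$$

*Type 3 with $v<q$.* Here we use the time order, so $R=S$. Condition 2 has never held, so every interval $[t,t+\ell]$ contains at most $q-4$ returns of the pattern. Among its at least $q^3$ returns, we can therefore select $q^2$ that are pairwise more than $\ell$ apart.

For each selected $t$, the window $[t,t+k)$ meets only blocks that start inside it. It thus contains at least $k-(q-4)b=2b$ times outside $S$. So $|R+[0,k)|\ge|S|+2bq^2$, and
$$T^v\Pr(\text{pattern})\le CB^{q^2}B^{-2q^2}\le CB^{-1}.$$

Summing over the patterns, a bad time $\tau\le T$ occurs with probability at most $\ell^C/B$. This proves (5) and part (b). ∎

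### 4.2 Logistic map

Proposition 1 allows critical points, and it covers the first example of [5]. A kick can leave $[0,1]$, so the map must be extended. Let $H$ be smooth and nondecreasing, with $H(y)=y$ for $y\ge-2$ and $H(y)=-5/2$ for $y\le-3$. Then $f(x)=H(4x(1-x))$, $x\in[-1,2]$, is a smooth map of $\mathbb R/3\mathbb Z$ that equals the logistic map on $[0,1]$.

Outside $[0,1]$, a point either maps into $[0,1]$ or has $|f'|\ge4$. So an interval of length $\delta$ meets $[0,1]$ within $O(L)$ steps. A subinterval of $[0,1]$ of length $\delta$ covers $[0,1]$ in $O(L)$ steps, because $x=\sin^2\pi\vartheta$ turns $f$ into angle doubling. Hence there are $\delta$-chains of length $O(L)$ from every state to $x^*=3/4$.

After rescaling the circle, a controller that knows only the target, this chain bound and a $C^s$ bound captures the target in time $O(\varepsilon^{-1/s}L^{2+1/s})$. This holds for any fixed $s>1$.

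### 4.3 A coupled map network

García observed that the amount of data grows quickly with the number of nodes [5]. Part (b) shows that, without structural information, the exponent of $1/\varepsilon$ must be proportional to that number. A known sparse graph removes this dependence.

Consider $d$ circle maps coupled as
$$f_i(x)=\varphi_i(x_i)+\psi_i(x),\qquad \min_i\inf|\varphi_i'|-\sup\|D\psi\|\ge\lambda>1.$$
Assume (A1) and $f(x^*)=x^*$, and let each $f_i$ depend on at most $\Delta$ known nodes. The local maps and the couplings are unknown.

The map $f$ is a covering that expands the maximum norm by at least $\lambda$. Lift a shortest segment from $f^{n+1}(x)$ to $x^*$ through $f^n$, starting at $f(x)$. Its endpoint $y$ satisfies $f^n(y)=x^*$ and $|y-f(x)|\le\lambda^{-n}$. So there are $\delta$-chains of length $O(L)$, independently of $d$. Proposition 1 gives capture from every state by time
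$$C\,d\,\varepsilon^{-\Delta/s}L^{2+\Delta/s},$$
with $C$ independent of the number of nodes.

## 5 Final remarks

We have determined the optimal exponent for controlling an unknown, uniformly hyperbolic, mixing map of the torus with small perturbations. For $s\ge2$, repeated planning with a fitted model attains it. For $1<s<2$, it is faster to make experiments repeatable and to learn a single route accurately. For example, when $d=2$ and $s=5/4$, the displacement rule of [5] needs order $\varepsilon^{-2}$ stored states, and uniform identification needs order $\varepsilon^{-8/5}$ observations. Our controller needs $\varepsilon^{-1}$ steps, up to logarithms.

The results assume exact observation of the state and a perturbation in every coordinate. They count steps of the system and not computation. They make no claim about the Hénon, Lorenz or coupled logistic examples of [5], for which our hypotheses have not been verified. Measurement noise, the replay-based version without uniform hyperbolicity, and the exact size of the factor $\varepsilon^{o(1)}$ remain open.

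## References

1. E. Ott, C. Grebogi, J. A. Yorke, Controlling chaos, *Phys. Rev. Lett.* 64 (1990) 1196.
2. T. Shinbrot, E. Ott, C. Grebogi, J. A. Yorke, Using chaos to direct trajectories to targets, *Phys. Rev. Lett.* 65 (1990) 3215.
3. E. J. Kostelich, C. Grebogi, E. Ott, J. A. Yorke, Higher-dimensional targeting, *Phys. Rev. E* 47 (1993) 305.
4. E. M. Bollt, J. D. Meiss, Targeting chaotic orbits to the Moon through recurrence, *Phys. Lett. A* 204 (1995) 373.
5. P. García, A machine learning based control of chaotic systems, arXiv:1903.05137.
6. J. Ikemoto, T. Ushio, Model-free control of chaos with continuous deep Q-learning, arXiv:1907.07775.
7. R. M. Kent, W. A. S. Barbosa, D. J. Gauthier, Controlling chaotic maps using next-generation reservoir computing, arXiv:2307.03813.
8. Z. Ouyang, J. Liu, E. Mallada, Symplectic inductive bias for data-driven target reachability in Hamiltonian systems, arXiv:2604.17213.
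9. L. F. Yang, C. Ni, M. Wang, Learning to control in metric space with optimal regret, arXiv:1905.01576.
10. D. Russo, B. Van Roy, Eluder dimension and the sample complexity of optimistic exploration, *NeurIPS* (2013).
11. Z. Wen, B. Van Roy, Efficient reinforcement learning in deterministic systems with value function generalization, arXiv:1307.4847.
12. D. Maran, A. M. Metelli, M. Papini, M. Restelli, No-regret reinforcement learning in smooth MDPs, arXiv:2402.03792.
13. A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge University Press, 1995.
14. R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Springer, 1975.
15. X. Bressaud, C. Liverani, Anosov diffeomorphisms and coupling, *Ergodic Theory Dynam. Systems* 22 (2002) 129.
16. A. Korepanov, Z. Kosloff, I. Melbourne, Explicit coupling argument for non-uniformly hyperbolic transformations, *Proc. Roy. Soc. Edinburgh A* 149 (2019) 101.
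17. J. M. Pollard, Monte Carlo methods for index computation (mod p), *Math. Comp.* 32 (1978) 918.
18. S. Arimoto, S. Kawamura, F. Miyazaki, Bettering operation of robots by learning, *J. Robotic Systems* 1 (1984) 123.
19. C. Grebogi, S. M. Hammel, J. A. Yorke, T. Sauer, Shadowing of physical trajectories in chaotic dynamics: containment and refinement, *Phys. Rev. Lett.* 65 (1990) 1527.
20. B. Vöcking, How asymmetry helps load balancing, *J. ACM* 50 (2003) 568.
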